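\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\e{{\rm e}}
\def\gec{\ge_{\rm c}}
\def\ini{{\rm in}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A degree bound for Krivine's Positivstellensatz with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a degree bound for the representations of a polynomial $f$ as a non-negative linear combination of products of $g_1, \dots, g_s$ which appear in the theorems of Krivine and Handelman. Nothing is assumed about the zeros of $f$, and the bound is uniform in $g_1, \dots, g_s$. Once the degrees and the numbers of variables and constraints are fixed, the data admitting a representation form a semialgebraic set, on which the least degree of a representation is bounded by a semialgebraic function. In particular, for integer data of height $H$, if a representation exists then there is one of degree polynomial in $H$. We show by an example that a polynomial dependence on $H$ is unavoidable.
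\end{abstract}

\section{Introduction}

Krivine's Positivstellensatz (\cite{Kri}) is the basis of the certificates of non-negativity which can be found by linear programming. Given $g = (g_1, \dots, g_s)$ in $\R[\bar X] = \R[X_1, \dots, X_n]$, it asserts that if the semiring $S(g)$ is archimedean, then $S(g)$ contains all the polynomials which are positive on
$$
K = \{x \in \R^n \ | \ g_1(x) \ge 0, \dots, g_s(x) \ge 0\}.
$$

Here $S(g)$ is the set of polynomials which, for some $r$, can be written as
\begin{equation}\label{eq:cert}
f = \sum_{\alpha \in \N_0^s, \ |\alpha| \le r} \lambda_\alpha \, g_1^{\alpha_1} \cdots g_s^{\alpha_s}
\qquad \hbox{with all } \lambda_\alpha \in \R_{\ge 0},
\end{equation}
and it is called archimedean if $\R + S(g) = \R[\bar X]$. We call (\ref{eq:cert}) a \emph{certificate of order $r$} for $f$. The best known case is Handelman's Theorem (\cite{Han88}), in which the $g_i$ have degree one and $K$ is a non-empty polytope. When $K$ is a simplex, this amounts to P\'olya's Theorem. Maximizing $a$ such that $f - a$ has a certificate of order $r$ is the $r$-th step of the linear programming hierarchy for the minimum $f^*$ of $f$ on $K$ (see \cite{Las}).

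For $f$ positive on $K$, bounds for the order were given by Powers and Reznick (\cite{PR}) for polytopes, and recently by Heijmans-Kuryatnikova, Vera and Zuluaga (\cite{HVZ}) for non-linear constraints. These bounds tend to infinity as $f^*$ tends to $0$. They say nothing about the step at which the hierarchy becomes exact, since this concerns the polynomial $f - f^*$, which has zeros in $K$.

A non-negative polynomial with zeros may or may not have a certificate. For the simplex, the polynomials which have one are described in \cite{Han86} and \cite{CPR}, and bounds for the order are given in \cite{MT} and \cite{CPR}. For general archimedean semirings, criteria for the existence of a certificate were obtained by Schweighofer (\cite{Schw05}) and by Burgdorf, Scheiderer and Schweighofer (\cite{BSS}). We recall a case of \cite[Theorem 2]{Schw05}, which we use only in the examples.

\begin{theorem}[Schweighofer's criterion]\label{thm:Schw}
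Let $S(g)$ be archimedean and let $f$ be non-negative on $K$. If $f = \sum_j u_j p_j$ with $p_j \in S(g)$ and with $u_j \in \R[\bar X]$ positive at every zero of $f$ in $K$, then $f \in S(g)$.
\end{theorem}

In this paper we solve the problem of bounding the order for \emph{every} polynomial which has a certificate. As far as we know, this was open even for a fixed general polytope. Since we let the constraints vary as well, we need a quantitative form of the archimedean condition.

\begin{defn}
The tuple $g$ is \emph{$d$-bounded} if there is $a \in \R$ such that $a - g_1 - \dots - g_s$ has a certificate of order $d$.
\end{defn}

If $S(g)$ is archimedean, then $g$ is $d$-bounded for all large $d$. In the two standard settings one can take $d = 1$. For linear constraints defining a non-empty polytope this is Farkas' Lemma. In the Krivine--Stengle setting, where each $g_i$ comes together with $1 - g_i$, the sum of the constraints is constant.

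Throughout the paper, \emph{semialgebraic} means semialgebraic and defined over $\Q$, and semialgebraic functions need not be continuous. Tuples of polynomials of bounded degree are identified with their vectors of coefficients. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n, s, d \in \N$. Consider the tuples $(f, g_1, \dots, g_s)$ of polynomials of degree at most $d$ in $\R[\bar X]$ such that $g$ is $d$-bounded and $f \in S(g)$.
\begin{enumerate}
\item[(i)] These tuples form a semialgebraic set, on which the least order of a certificate for $f$ is bounded by a semialgebraic function.
\item[(ii)] There is a constant $c$, depending only on $n$, $s$ and $d$, such that if the coefficients of such a tuple are integers of absolute value at most $H$, with $H \ge 2$, then $f$ has a certificate of order at most $H^c$.
\end{enumerate}
\end{theorem}

The proof uses a compactness argument, and it does not provide a value for $c$. The theorem bounds the order of finite convergence of the linear programming hierarchy, and also of the bounded degree hierarchy from \cite{LTY}.

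\begin{corollary}\label{cor:main}
Given $n, s, d \in \N$, there is a constant $c$ with the following property. Let $f, g_1, \dots, g_s \in \Z[\bar X]$ have degree at most $d$ and coefficients of absolute value at most $H$, with $H \ge 2$. Suppose that $g$ is $d$-bounded and that $K$ is non-empty and compact. If $f - f^* \in S(g)$, then $f - f^*$ has a certificate of order at most $H^c$. Similarly, if $f - f^* - \sigma \in S(g)$ for some sum of squares $\sigma$ of degree at most $d$, then for some such $\sigma$ there is a certificate of order at most $H^c$.
\end{corollary}

Our first example shows that the dependence on $H$ is of the right type, and that $c$ has to grow with $d$.

\begin{example}
Let $g = (X_1, 1 - X_1, X_2, 1 - X_2)$, let $H, m \ge 2$ be integers and let
$$
f = H(X_1 - X_2^m)^2 + X_1X_2^{m-1} = H X_1^2 + (1 - 2HX_2)\, X_1X_2^{m-1} + H X_2^{2m}.
$$
This polynomial is non-negative on $K = [0,1]^2$ and vanishes there only at the origin, so $f \in S(g)$ by Theorem \ref{thm:Schw}. Every product $p$ of at most $r$ constraints satisfies $rp + \partial p/\partial X_1 \ge 0$ at the point $(0, 1/H)$. Hence a certificate of order $r$ gives $rH^{1-2m} - H^{1-m} \ge 0$, that is, $r \ge H^m$.
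\end{example}

One might try to prove Theorem \ref{thm:main} by showing that every $f \in S(g)$ is a combination of products of bounded length, with coefficients which are positive on $K$. The second example shows that this is false.

\begin{example}\label{ex:deep}
Let $H \in \N$, let $f = H(X_1 - X_2)^2 + X_1X_2$, and add the two constraints $\pm(1 - 2X_1)f$ to those of the square $[0,1]^2$. Every polynomial multiple of $(1 - 2X_1)f$ then lies in $S(g)$. For large $D$ put
$$
p = \big(2X_1 + 2X_2(1 - 2X_1)^2\big)^D f.
$$
This polynomial is positive on the square except at the origin, and by P\'olya's Theorem all the coefficients of its form of lowest degree are positive. So $p \in S(g)$ by Theorem \ref{thm:Schw}. As $f - p$ is a multiple of $(1 - 2X_1)f$, we get $f \in S(g)$.

Now take any certificate for $f$. The terms which involve only the constraints of the square add up to a non-zero multiple of $f$. Its form of lowest degree, say of degree $D'$, has non-negative coefficients and is divisible by $f$. So this form vanishes at $(\e^{i\vartheta}, 1)$, where $\vartheta \in (0, \pi)$ and $2\sin(\vartheta/2) = H^{-1/2}$. This forces $D' \ge \pi/\vartheta \ge 2\sqrt H$. Thus all these terms vanish at the origin to order at least $2\sqrt{H}$, although $f$ is a quadratic form. The same argument applies if the coefficients of the products are polynomials positive on $K$.
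\end{example}

To prove Theorem \ref{thm:main}, we regard the coefficients of the data as parameters, choose an arbitrary certificate for each value of the parameters, and record which exponents stay bounded along an ultrafilter. The Artin--Rees Lemma turns this information into local representations of bounded degree. We glue them by a P\'olya-type estimate which is uniform in the parameters, at the cost of an exponentially small error. The error is absorbed by a single relation of controlled size, which accounts for the phenomenon in Example \ref{ex:deep}.

As in \cite{Schw02}, it is convenient to take the constraints as new variables, which range over a simplex. We therefore begin with the following statement, from which Theorem \ref{thm:main} follows by substitution. We write $\R[\bar Y] = \R[Y_1, \dots, Y_s]$.

\begin{proposition}\label{prop:main}
Let $s, l, d \in \N$. Let $\mathcal C$ be the set of tuples $(F, h_1, \dots, h_l)$ of polynomials of degree at most $d$ in $\R[\bar Y]$ such that $F$ is congruent, modulo the ideal
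$$
J = (1 - Y_1 - \dots - Y_s, \, h_1, \dots, h_l),
$$
to a polynomial with non-negative coefficients. Then $\mathcal C$ is semialgebraic, and the least degree of such a polynomial is bounded on $\mathcal C$ by a semialgebraic function.
\end{proposition}

\section{Proof of the main result}

Several of our tools have earlier sources. The use of ultrafilters to obtain uniform bounds in polynomial rings follows \cite{vdDS}. The formula for the coefficients in Lemma \ref{lem:polya} is the one in P\'olya's proof (see \cite{PR}). Lemma \ref{lem:module} is a uniform quantitative counterpart of the theorem of Einsiedler, Mouat and Tuncel (\cite{EMT}), and the idea of testing positivity on initial forms through a universal Gr\"obner basis is theirs. We use the Tarski--Seidenberg Theorem (\cite{BCR}) and basic facts on Gr\"obner bases (\cite[Chapter 15]{Eis}, \cite[Chapter 1]{Stu}) freely.

\begin{notn}
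For a Laurent polynomial $p$, we denote by $\|p\|$ the sum of the absolute values of its coefficients. This norm is submultiplicative. The degree of $p$ is the maximum of $\sum_i |\alpha_i|$ over its exponents $\alpha$. We write $p \gec q$ if $p - q$ has non-negative coefficients. We set
$$
\Delta = \Big\{y \in \R_{\ge 0}^s \ \Big| \ \sum_i y_i = 1\Big\}
\qquad \hbox{and} \qquad
\chi_\beta = \frac{|\beta|!}{\beta_1! \cdots \beta_s!}\, \bar Y^\beta \quad (\beta \in \N_0^s).
$$
For every $N$, the sum of the $\chi_\beta$ with $|\beta| = N$ is congruent to $1$ modulo $1 - \sum_i Y_i$, and it has at most $(N+1)^s$ terms.
\end{notn}

The first lemma is a form of P\'olya's Theorem for a polynomial which is only known to be positive at one point.

\begin{lemma}\label{lem:polya}
Let $d_0, B \ge 1$ and $N \ge 2Bd_0^2$. Let $\delta \le \beta$ in $\N_0^s$ with $|\beta| = N$. Let $u \in \R[\bar Y]$ satisfy $\deg u \le d_0$, $\|u\| \le B$ and $u(\beta/N) \ge 1$. If
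$$
\varepsilon \ge B\,(2N+1)^{s + 1 + |\delta|}\, \e^{-N/(4Bd_0)^2},
$$
then $\chi_\beta u + \varepsilon \bar Y^\delta$ is congruent modulo $1 - \sum_i Y_i$ to a polynomial of degree at most $2N$ with non-negative coefficients.
\end{lemma}

\begin{proof}
Write $(a)_j = a(a-1)\cdots(a-j+1)$ and $(\gamma)_\alpha = \prod_i (\gamma_i)_{\alpha_i}$. For $|\alpha| \le d_0$,
$$
\bar Y^\alpha (Y_1 + \dots + Y_s)^{N - |\alpha|} = \sum_{|\gamma| = N} \frac{(\gamma)_\alpha}{(N)_{|\alpha|}}\, \chi_\gamma .
$$
Consider an urn with $\gamma_i$ balls of colour $i$. The numbers $(\gamma)_\alpha/(N)_{|\alpha|}$ and $(\gamma/N)^\alpha$ are the probabilities of drawing a given sequence of $|\alpha|$ colours without and with replacement. They differ by at most the probability of drawing some ball twice, which is at most $d_0^2/N$. Therefore $u$ is congruent to $\sum_{|\gamma| = N} b_\gamma \chi_\gamma$ with
$$
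|b_\gamma| \le B \qquad \hbox{and} \qquad |b_\gamma - u(\gamma/N)| \le \tfrac12 .
$$

Suppose $b_\gamma < 0$, so that $u(\gamma/N) < 1/2$. Since $|u(y) - u(y')| \le Bd_0\|y - y'\|_\infty$ on $\Delta$, there is $i_0$ with $|\beta_{i_0} - \gamma_{i_0}| > N/(2Bd_0)$. With $\mu = \beta + \gamma$, we have
$$
\chi_\beta \chi_\gamma = \rho_\gamma\, \bar Y^\delta \chi_{\mu - \delta},
\qquad \hbox{where} \qquad
\rho_\gamma = \frac{(2N)_{|\delta|}}{(\mu)_\delta} \binom{2N}{N}^{-1} \prod_i \binom{\mu_i}{\beta_i}.
$$
Hoeffding's inequality gives $\binom{m}{j} \le 2^m \e^{-(2j - m)^2/(2m)}$. We use this for the index $i_0$, the bound $\binom{m}{j} \le 2^m$ for the other indices, and $\binom{2N}{N} \ge 4^N/(2N+1)$. As $\mu_{i_0} \le 2N$, we obtain
$$
\rho_\gamma \le (2N+1)^{1 + |\delta|}\, \e^{-N/(4Bd_0)^2}.
$$
The polynomial $b_\gamma \chi_\beta \chi_\gamma + |b_\gamma| \rho_\gamma \bar Y^\delta = |b_\gamma| \rho_\gamma \bar Y^\delta (1 - \chi_{\mu - \delta})$ is congruent to a form of degree $2N$ with non-negative coefficients. The sum of $|b_\gamma|\rho_\gamma$ over all $\gamma$ with $b_\gamma < 0$ is at most $\varepsilon$, and the lemma follows.
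\end{proof}

We now set up the language for dealing with parameters.

\begin{notn}
Let $\mathcal U$ be an ultrafilter on a space of parameters $\R^M$. A property of $t \in \R^M$ holds \emph{almost everywhere} (a.e.)\ if it holds on a member of $\mathcal U$. It holds \emph{definably almost everywhere} (d.a.e.)\ if it holds on a semialgebraic member of $\mathcal U$. For a property which defines a semialgebraic set, the two notions agree.

The semialgebraic functions $\R^M \to \R$, modulo equality a.e., form a field $\F$. After choosing representatives for its coefficients, a polynomial $p$ over $\F$ specializes to a real polynomial $p_t$ for each $t$. We often omit the subscript $t$.
\end{notn}

\begin{remark}\label{rem:spec}
A polynomial over $\F$ keeps its support d.a.e., and an identity between polynomials over $\F$ holds d.a.e. Buchberger's criterion consists of finitely many identities, so a Gr\"obner basis over $\F$ specializes d.a.e.\ to a Gr\"obner basis of the specialized ideal. Consequently, generators of a module of syzygies, or of an intersection of ideals, specialize d.a.e.\ to generators of the corresponding object over $\R$.
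\end{remark}

\begin{defn}
A family of real numbers $(a_t)$ is \emph{tame} if there is $\phi \in \F$ with $|a_t| \le \phi(t)$ d.a.e. A family of Laurent polynomials $(p_t)$ is \emph{controlled} if $\deg p_t$ and $\log(1 + \|p_t\|)$ are tame. Families only need to be defined d.a.e., and no regularity in $t$ is required.
\end{defn}

\begin{remark}\label{rem:tame}
Polynomials over $\F$ are controlled. Sums and products of controlled families are controlled. So are $p^L$ and $1 + p + \dots + p^{L-1}$, if $p$ is controlled and $L$ is a tame positive integer. If $a, b, c \ge 1$, then
$$
(2N+1)^a\, \e^{-N/b} \le \e^{-c} \qquad \hbox{for all } N \ge b^2(2a + c)^2,
$$
because $\log(2N+1) \le 2\sqrt N$. So for tame $a, b, c$, this inequality holds for all $N$ above a tame threshold.
\end{remark}

\begin{lemma}\label{lem:margin}
Let $V_1, \dots, V_k$ be finite sets of vectors with entries in $\F[\bar Y]$, the vectors in each set having the same length. Suppose that a.e., for every $y \in \Delta$, some real linear combination of the vectors of one of the $V_j$ has all its entries positive at $y$. Then there is a tame $B \ge 1$ such that d.a.e., for every $y \in \Delta$, such a combination can be chosen with coefficients in $[-B, B]$ and with each entry $u$ satisfying $\|u\| \le B - 1$ and $u(y) \ge 2$.
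\end{lemma}

\begin{proof}
Let $\eta(t, y)$ be the maximum, over all $j$ and all combinations of $V_j$ with coefficients in $[-1,1]$, of the smallest entry at $y$. It is continuous in $y$. The function $\eta(t) = \min_{y \in \Delta} \eta(t,y)$ is semialgebraic and positive a.e., hence positive d.a.e. It suffices to multiply the optimal combinations by $2/\eta(t)$.
\end{proof}

The next lemma deals with homogeneous problems in which one is free to multiply by monomials.

\begin{lemma}\label{lem:module}
Let $G_1, \dots, G_k \in \F[Y_1, \dots, Y_m]^r$, with $m \ge 0$ and $r \ge 1$. Suppose that a.e.\ the module they generate over $\R[Y_1, \dots, Y_m]$ contains a vector all of whose entries are non-zero and have non-negative coefficients. Then there are controlled families of Laurent polynomials $q_1, \dots, q_k$ such that d.a.e.\ every entry of $\sum_j q_j G_j$ has non-negative coefficients, one of which is at least $1$.
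\end{lemma}

\begin{proof}
In this proof $\bar Y = (Y_1, \dots, Y_m)$. We identify a vector $U$ with $\sum_i U_i W_i$, where $W_1, \dots, W_r$ are new variables. For $\omega = (v, \nu) \in \R^m \times \R^r$, the monomial $\bar Y^a W_i$ is given the weight $v \cdot a - \nu_i$, and $\ini_\omega U$ is the sum of the terms of $U$ of maximal weight.

\medskip
\emph{Step 1: initial forms.} Homogenize the $G_j$ with a variable $Y_0$ of weight $0$. The ideal they generate in $\F[Y_0, \bar Y, \bar W]$ has a finite universal Gr\"obner basis, whose elements are homogeneous both in $(Y_0, \bar Y)$ and in $\bar W$. By Remark \ref{rem:spec}, applied to one term order, specialization preserves d.a.e.\ the Hilbert function of the ideal and the supports of the basis. It follows that d.a.e.\ the specialized basis is a Gr\"obner basis for every term order. This includes the orders which compare first by total degree and then by weight.

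Set $Y_0 = 1$ in the elements of the basis which are linear in $\bar W$. The resulting vectors are $\F[\bar Y]$-combinations of the $G_j$, so it is enough to prove the lemma for them, and we rename them $G_1, \dots, G_k$. By the division algorithm, d.a.e.,
\begin{equation}\label{eq:initial}
\ini_\omega U \in \sum_j \R[\bar Y]\, \ini_\omega G_j \qquad \hbox{for all } \omega \hbox{ and all non-zero } U \in \sum_j \R[\bar Y]\, G_j .
\end{equation}

\medskip
\emph{Step 2: fixing the supports.} Call $\omega$ \emph{good at $t$} if, for every $y \in \R_{>0}^m$, the linear span of the vectors $(\ini_\omega G_{j,t})(y)$ meets $\R_{>0}^r$. This is a semialgebraic condition on $t$. It depends on $\omega$ only through the sets of monomials of maximal weight in the $G_j$, for which there are finitely many possibilities. So there is a semialgebraic $\mathcal W \in \mathcal U$ on which the supports of the $G_j$ and the set of good $\omega$ are constant.

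Fix one $t_0 \in \mathcal W$ at which (\ref{eq:initial}) holds and a vector $U$ as in the hypothesis exists. Let $A_i$ be the support of $U_i$ and, for $v \in \R^m$, put
$$
\omega(v) = \Big(v, \ \max_{b \in A_1} v \cdot b, \ \dots, \ \max_{b \in A_r} v \cdot b\Big).
$$
Every entry of $\ini_{\omega(v)} U$ is positive on $\R_{>0}^m$. By (\ref{eq:initial}), each $\omega(v)$ is good at $t_0$, and therefore at every $t \in \mathcal W$. The sets $A_i$ stay fixed from now on.

\medskip
\emph{Step 3: passing to a simplex.} Let $C = -C$ be a finite subset of $\Z^m$ which contains
\begin{itemize}
\item all $b - b'$ with $b, b'$ in the same $A_i$, and
\item all $(a - b) - (a' - b')$, where $\bar Y^a W_i$ and $\bar Y^{a'} W_{i'}$ are monomials of the same $G_j$, $b \in A_i$ and $b' \in A_{i'}$.
\end{itemize}
Take variables $\bar Z = (Z_c)_{c \in C}$ and the substitution
$$
\varphi(Z_c) = \frac{2}{|C|} \cdot \frac{\bar Y^c}{1 + \bar Y^c}.
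$$
It satisfies $\varphi(Z_c + Z_{-c}) = 2/|C|$, $\varphi(\sum_c Z_c) = 1$ and $\varphi(Z_c) = \bar Y^c \varphi(Z_{-c})$. To a tuple $u = (u_{ib})$ of polynomials in $\bar Z$, indexed by $1 \le i \le r$ and $b \in A_i$, we associate the vector
$$
\Phi(u) = \sum_{i} \sum_{b \in A_i} \varphi(u_{ib})\, \bar Y^b\, W_i .
$$
We claim that there is a finite set $V$ of tuples over $\F$ with the following two properties.
\begin{enumerate}
\item[(a)] For $u \in V$, the vector $\Phi(u)$ is either zero or of the form $\varphi(\Pi)\, \bar Y^{-\kappa} G_j$, where $\Pi$ is a monomial in $\bar Z$ of degree at most $|C|$ and $\kappa \in \Z^m$.
\item[(b)] For every $t \in \mathcal W$ and every $z$ in the standard simplex of $\R^C$, some real linear combination of $V$ has all its entries positive at $z$.
\end{enumerate}

Fix finitely many generators of the kernel of $\varphi$ on $\Q[\bar Z]$. If one of them does not vanish at $z$, we use the tuple with all entries equal to this generator.

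Suppose that they all vanish at $z$. Then $z_c + z_{-c} > 0$ for all $c$, and
\begin{equation}\label{eq:binom}
\prod_c z_c^{n_c} = \prod_c z_{-c}^{n_c} \qquad \hbox{whenever } n_c \in \N_0 \hbox{ and } \sum_c n_c\, c = 0 .
\end{equation}
Let $C_- = \{c \ | \ z_c = 0\}$ and $C_0 = \{c \ | \ z_c z_{-c} > 0\}$, so that $C$ is the disjoint union of $C_-$, $C_0$ and $-C_-$. By (\ref{eq:binom}), no non-negative relation among the elements of $C_- \cup C_0$ involves an element of $C_-$. Since $C_0 = -C_0$, Farkas' Lemma gives $v \in \R^m$ with $v \cdot c < 0$ on $C_-$ and $v \cdot c = 0$ on $C_0$. Again by (\ref{eq:binom}), the odd function $c \mapsto \log(z_c/z_{-c})$ on $C_0$ respects all integer relations. Hence there is $y \in \R_{>0}^m$ with $z_c/z_{-c} = y^c$ for all $c \in C_0$.

Put $\Pi = \prod_{c \in C_- \cup C_0} Z_{-c}$, so that $\Pi(z) > 0$. For $c \in C$ with $v \cdot c \le 0$, consider the monomial $[c] = \Pi Z_c/Z_{-c}$. It satisfies $\varphi([c]) = \varphi(\Pi) \bar Y^c$. Its value at $z$ is $\Pi(z) y^c$ if $v \cdot c = 0$, and is $0$ if $v \cdot c < 0$.

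Choose $b_i \in A_i$ maximizing $v \cdot b_i$. For each $j$, write $G_j = \sum_{i,a} \gamma_{ia} \bar Y^a W_i$. Among the vectors $a - b_i$ with $\gamma_{ia} \ne 0$, let $\kappa_j$ be one with the largest scalar product with $v$. Define a tuple $u^{(j)}$ by
$$
u^{(j)}_{i b_i} = \sum_a \gamma_{ia}\, [a - b_i - \kappa_j],
$$
the other entries being zero. Then
$$
\Phi(u^{(j)}) = \varphi(\Pi)\, \bar Y^{-\kappa_j} G_j
\qquad \hbox{and} \qquad
u^{(j)}_{i b_i}(z) = \Pi(z)\, y^{-b_i - \kappa_j}\, (\ini_{\omega(v)} G_j)_i(y).
$$
As $\omega(v)$ is good, some combination of the $u^{(j)}$ is positive at $z$ in all the positions $(i, b_i)$. For $b \in A_i \setminus \{b_i\}$, take the tuple with $\Pi$ in position $(i,b)$, with $-[b - b_i]$ in position $(i, b_i)$, and with zeros elsewhere. It is mapped to zero by $\Phi$. Adding small positive multiples of these tuples makes every entry positive at $z$. Only finitely many tuples arise as $z$ varies, which proves the claim.

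\medskip
\emph{Step 4: gluing.} Apply Lemma \ref{lem:margin} to $V$, in the variables $\bar Z$, and let $u^z$ be the combination it provides at $z$. For a tame integer $N \ge |C|$ set
$$
u = \sum_{|\beta| = N} \chi_\beta(\bar Z)\, u^{\beta/N}.
$$
Apply Lemma \ref{lem:polya} with $\delta = 0$ to each polynomial $u^{\beta/N}_{ib} - 1$. By Remark \ref{rem:tame}, we can choose $N$ so that the lemma applies with $(N+1)^{|C|}\varepsilon = 1/2$. Summing over $\beta$, we find that every $u_{ib} - 1/2$ is congruent modulo $1 - \sum_c Z_c$ to a polynomial of degree at most $2N$ with non-negative coefficients.

Let $q = \prod_{c \in C}(1 + \bar Y^c)$. For $|\gamma| \le 2N$, the product $q^{2N} \varphi(\bar Z^\gamma)$ is a Laurent polynomial with non-negative coefficients, of tame degree and of norm at most $4^{N|C|}$. Hence the $i$-th entry of $2q^{2N}\Phi(u)$ is a Laurent polynomial which is $\gec q^{2N}\bar Y^b \gec \bar Y^b$ for any $b \in A_i$. By (a), the vector $2q^{2N}\Phi(u)$ equals $\sum_j q_j G_j$ with controlled $q_j$.
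\end{proof}

These lemmas allow us to treat the case of the simplex.

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $t \in \R^M$ be the vector of coefficients of $(F, h_1, \dots, h_l)$. It is enough to prove the following assertion.
\begin{quote}
For every ultrafilter $\mathcal U$ containing $\mathcal C$, the polynomial $F$ is d.a.e.\ congruent modulo $J$ to a polynomial of tame degree with non-negative coefficients.
\end{quote}
Indeed, consider the semialgebraic subsets of $\mathcal C$ on which the least degree has a semialgebraic bound. If no finite union of them were equal to $\mathcal C$, their complements in $\mathcal C$ would all belong to some ultrafilter, contradicting the assertion.

So we fix $\mathcal U$, and we regard $F$ and $J$ as defined over $\F$. The symbol $\equiv$ denotes congruence modulo $J$. For two families of polynomials, we write $p \succeq q$ if d.a.e.\ $p - q$ is congruent to a polynomial of tame degree with non-negative coefficients. Our goal is $F \succeq 0$. Relations of the form $p \succeq 0$ can be added and multiplied. This remains true for a tame number of them, provided that they share a tame bound for the degree. Since $1 - \bar Y^\gamma \equiv (\sum_i Y_i)^{|\gamma|} - \bar Y^\gamma \gec 0$, we have
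\begin{equation}\label{eq:norm}
\|p\| \succeq p \succeq -\|p\| \qquad \hbox{for every family } p \hbox{ of tame degree.}
\end{equation}

\medskip
\emph{Step 1: the bounded exponents.} For each $t \in \mathcal C$ choose any $P_t \gec 0$ with $P_t \equiv F_t$. For $T \subset \{1, \dots, s\}$ and $\beta \in \Z^s$, write $\beta_T = (\beta_i)_{i \in T}$. Define
$$
I_T = \big\{\alpha \in \N_0^T \ \big| \ \hbox{a.e., } P_t \hbox{ has a monomial } \bar Y^\beta \hbox{ with } \beta_T \le \alpha \big\}.
$$
This set is closed upwards, and its set $E_T$ of minimal elements is finite by Dickson's Lemma. If $T' \subset T$ and $\alpha \in I_T$, then $\alpha_{T'} \in I_{T'}$. Consider the module
$$
\mathcal M_T = \Big\{ \big(\theta, (u_\alpha)_{\alpha \in E_T}\big) \ \Big| \ \theta F \equiv \sum_{\alpha \in E_T} u_\alpha \bar Y^\alpha \Big\}
$$
and fix finitely many generators of it over $\F[\bar Y]$. By Remark \ref{rem:spec}, d.a.e.\ they specialize to generators of the corresponding module $\mathcal M_{T,t}$ over $\R[\bar Y]$. For a polynomial $p$, let $p^0$ be the result of setting $Y_i = 0$ for all $i \in T$. We claim that
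\begin{equation}\label{eq:local}
\hbox{a.e., } \mathcal M_{T,t} \hbox{ has an element with } \theta^0 = 1 \hbox{ and } 0 \ne u_\alpha^0 \gec 0 \hbox{ for all } \alpha \in E_T .
\end{equation}

Let $\mathfrak m$ be the ideal generated by the $Y_i$ with $i \in T$. Let $\mathfrak a$ be the ideal generated by $F$ and the $\bar Y^\alpha$ with $\alpha \in E_T$. By the Artin--Rees Lemma (\cite[Lemma 5.1]{Eis}) in $\F[\bar Y]/J$, there is an integer $\ell \ge 1$ such that
\begin{equation}\label{eq:AR}
(\mathfrak a + J) \cap (\mathfrak m^\ell + J) \subset \mathfrak m \mathfrak a + J .
\end{equation}
We take $\ell > |\alpha|$ for all $\alpha \in E_T$. By Remark \ref{rem:spec}, the inclusion (\ref{eq:AR}) holds d.a.e.\ after specialization.

There are finitely many $\alpha \in \N_0^T$ with $|\alpha| < \ell$. Since $\mathcal U$ is an ultrafilter, a.e.\ every monomial $\bar Y^\beta$ of $P_t$ with $|\beta_T| < \ell$ satisfies $\beta_T \in I_T$. By minimality, it follows that a.e.\ every $\alpha \in E_T$ is equal to $\beta_T$ for some monomial $\bar Y^\beta$ of $P_t$. Grouping the monomials, we get a.e.
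$$
P_t \in \sum_{\alpha \in E_T} u_\alpha \bar Y^\alpha + \mathfrak m^\ell \qquad \hbox{with } u_\alpha \gec 0 \hbox{ and } u_\alpha^0 \ne 0 .
$$
By (\ref{eq:AR}), $F - \sum_\alpha u_\alpha \bar Y^\alpha \in \mathfrak m \mathfrak a + J$. So, after adding elements of $\mathfrak m$ to the entries of $(1, (u_\alpha))$, we obtain an element of $\mathcal M_{T,t}$. This proves (\ref{eq:local}). The polynomials $P_t$ will not be used again.

\medskip
\emph{Step 2: the absorbing relation.} We show by induction on $|T|$ that there are controlled families of polynomials $\theta_T$ and $R_T$ such that, d.a.e.,
\begin{itemize}
\item $\theta_T F \equiv R_T \gec 0$, and
\item for each $\alpha \in E_T$, some monomial $\bar Y^\beta$ with $\beta_T = \alpha$ has coefficient at least $1$ in $R_T$.
\end{itemize}
If $E_T$ is empty, we take $\theta_T = R_T = 0$. Otherwise, we apply Lemma \ref{lem:module}, in the variables $Y_i$ with $i \notin T$, to the vectors $(u_\alpha^0)_\alpha$ coming from the generators of $\mathcal M_T$. Its hypothesis holds by (\ref{eq:local}). We multiply the resulting $q_j$ by a tame power of $\prod_{i \notin T} Y_i$ to make them polynomials, and we form the same combination of the generators themselves. This gives a controlled element $(\theta, (u_\alpha))$ of $\mathcal M_{T,t}$ with
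$$
u_\alpha^0 \gec \bar Y^{b_\alpha} \qquad \hbox{for some } b_\alpha \hbox{ with } (b_\alpha)_T = 0 .
$$
If $T = \emptyset$, this completes the construction.

Suppose $T \ne \emptyset$. Put $v_\alpha = u_\alpha - u_\alpha^0$, and let $|v_\alpha|$ be obtained from $v_\alpha$ by taking the absolute values of the coefficients. Let $D \ge 1$ be a tame integer bounding the degrees of the $R_{T \setminus \{i\}}$ for $i \in T$, and set
$$
w = \sum_{\alpha \in E_T} \bar Y^{-b_\alpha} |v_\alpha|, \qquad Q = 1 + w + \dots + w^{sD - 1}, \qquad R^0 = \sum_{\alpha \in E_T} u_\alpha^0\, \bar Y^\alpha .
$$
These are controlled and have non-negative coefficients, and $w u_\alpha^0 + v_\alpha \gec 0$. From the identity $Q u_\alpha = (1 - w^{sD})u_\alpha^0 + Q(w u_\alpha^0 + v_\alpha)$ we obtain
\begin{equation}\label{eq:geom}
Q \sum_{\alpha \in E_T} u_\alpha \bar Y^\alpha \ \gec \ R^0 - w^{sD} R^0 .
\end{equation}

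Let $\bar Y^\mu$ be a monomial of $w^{sD}R^0$. Each monomial of $w$ has non-negative exponents, not all zero, in the variables indexed by $T$. Therefore $\mu_T \in I_T$, and $\mu_i \ge D$ for some $i \in T$. Let $T' = T \setminus \{i\}$. As $\mu_{T'} \in I_{T'}$, some monomial $\bar Y^\beta$ with $\beta_{T'} \le \mu_{T'}$ has coefficient at least $1$ in $R_{T'}$. Moreover $\beta_i \le D \le \mu_i$. Thus
$$
\bar Y^{\mu - \beta} R_{T'} \gec \bar Y^\mu \qquad \hbox{and} \qquad (\mu - \beta)_T \ge 0 .
$$
We add these inequalities to (\ref{eq:geom}), weighted by the coefficients of $w^{sD}R^0$. The result is
$$
Q \sum_{\alpha \in E_T} u_\alpha \bar Y^\alpha + \sum_{i \in T} Q_i\, R_{T \setminus \{i\}} \ \gec \ R^0,
$$
where $Q$ and the $Q_i$ are controlled and have no negative exponents in the variables indexed by $T$. Multiply by a tame power of $\prod_{i \notin T} Y_i$ which turns $Q$ and the $Q_i$ into polynomials. The left-hand side becomes the required $R_T$, and $Q\theta + \sum_i Q_i \theta_{T \setminus \{i\}}$ becomes $\theta_T$. This ends the induction.

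Now put $R = \sum_T R_T$ and $\theta^* = \sum_T \theta_T$. From here on, $D \ge 1$ is a tame integer with $D \ge \deg R$. For $\alpha \in E_T$ define
$$
m_{T, \alpha} = \bar Y^\alpha \prod_{i \notin T} Y_i^D .
$$
This is a multiple of a monomial whose coefficient in $R$ is at least $1$. Using (\ref{eq:norm}), we get
\begin{equation}\label{eq:absorb}
\theta^* F \equiv R \gec 0 \qquad \hbox{and} \qquad R \succeq m_{T,\alpha} \quad \hbox{for all } T \hbox{ and all } \alpha \in E_T .
\end{equation}

\medskip
\emph{Step 3: a rough lower bound for $F$.} Let $\rho_1, \dots, \rho_k \in \F[\bar Y]$ be the products $\theta \prod_{i \notin T} Y_i$, where $T$ is arbitrary and $\theta$ is the first entry of a generator of $\mathcal M_T$. Almost everywhere, they have no common zero $y \in \mathbb C^s$. Indeed, for $T = \{i \ | \ y_i = 0\}$ the element in (\ref{eq:local}) has $\theta(y) = 1$, so the first entry of some generator does not vanish at $y$. By the Nullstellensatz and Remark \ref{rem:spec}, $1 = \sum_j a_j \rho_j$ with $a_j \in \F[\bar Y]$. Raising this identity to the power $kD$ gives $1 = \sum_j a_j' \rho_j^D$ with controlled $a_j'$.

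If $\rho_j$ comes from the generator $(\theta, (u_\alpha))$ of $\mathcal M_T$, then $\rho_j^D F \equiv \theta^{D-1}\sum_\alpha u_\alpha m_{T,\alpha}$. Hence $F$ is congruent to a combination of the $m_{T,\alpha}$ with controlled coefficients. By (\ref{eq:norm}) and (\ref{eq:absorb}), there is a tame $\phi \ge 0$ such that
\begin{equation}\label{eq:rough}
F \succeq -\e^{\phi} R .
\end{equation}

\medskip
\emph{Step 4: a certificate with a denominator.} Let $t$ satisfy (\ref{eq:local}) for all $T$. Given $y \in \Delta$, take $T = \{i \ | \ y_i = 0\}$. All the entries of the element in (\ref{eq:local}) are positive at $y$. Write this element in terms of the generators, and replace the polynomial coefficients by their values at $y$. We obtain a real linear combination of the generators of $\mathcal M_T$ with all its entries positive at $y$.

Let $V_T$ consist of the vectors $(\theta, (u_\alpha), 0)$ given by these generators, together with the vector $(0, 0, (Y_i)_{i \notin T})$. Apply Lemma \ref{lem:margin} to the sets $V_T$, and let $d_0 \ge 1$ bound the degrees of their entries. We get a tame $B$ with the following property d.a.e. For every $N$ and every $\beta \in \N_0^s$ with $|\beta| = N$, there are a set $T_\beta$ and an element $(\theta_\beta, (u_{\beta\alpha}))$ of $\mathcal M_{T_\beta, t}$ such that
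\begin{itemize}
\item its entries have degree at most $d_0$, norm at most $B - 1$ and value at least $2$ at $\beta/N$;
\item $\beta_i \ge 2N/B$ for all $i \notin T_\beta$.
\end{itemize}
Put $\tau = 1/(8 + 8\|\theta^*\|)$, so that $\log(1/\tau)$ is tame, and put
$$
\varepsilon = B\,(2N+1)^{s + 1 + sD}\, \e^{-N/(4Bd_0)^2}.
$$
By Remark \ref{rem:tame}, there is a tame integer $N \ge \max\{2Bd_0^2, BD\}$ such that
$$
(N+1)^s \big(1 + \max_T |E_T|\big)\, \varepsilon \le \tau .
$$
Since $\beta_i \ge D$ for $i \notin T_\beta$, Lemma \ref{lem:polya} applies to $u_{\beta\alpha}$ with $\bar Y^\delta = \prod_{i \notin T_\beta} Y_i^D$. It also applies to $\theta_\beta - 1$ with $\delta = 0$. Together with (\ref{eq:norm}) and (\ref{eq:absorb}), this gives
$$
\chi_\beta\, u_{\beta\alpha} \bar Y^\alpha \succeq -\varepsilon\, m_{T_\beta, \alpha} \succeq -\varepsilon R
\qquad \hbox{and} \qquad
(B-1)\chi_\beta \succeq \chi_\beta\, \theta_\beta \succeq \chi_\beta - \varepsilon,
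$$
with degree bounds which do not depend on $\beta$. Summing over $\alpha$ and $\beta$, the polynomial $\Theta_0 = \sum_\beta \chi_\beta \theta_\beta$ satisfies $\Theta_0 F \succeq -\tau R$ and $B - 1 \succeq \Theta_0 \succeq 1 - \tau$. Define $\Theta = (\Theta_0 + 2\tau\theta^*)/B$. As $\tau \le 1/8$ and $2\tau\|\theta^*\| \le 1/4$, we obtain
\begin{equation}\label{eq:denom}
\Theta F \succeq \frac{\tau}{B}\, R \qquad \hbox{and} \qquad 1 \succeq \Theta \succeq \frac{1}{2B}.
\end{equation}

\medskip
\emph{Step 5: removing the denominator.} Let $\xi = 1 - \Theta$ and $\rho = 1 - 1/(2B)$, so that $\rho \succeq \xi \succeq 0$. Choose a tame integer $L \ge 2B(\phi + \log(B/\tau))$. Then $\e^\phi \rho^L \le \tau/B$, and
$$
\rho^L - \xi^L = (\rho - \xi)\sum_{0 \le j < L} \rho^j \xi^{L-1-j} \succeq 0 .
$$
By (\ref{eq:rough}) and (\ref{eq:denom}),
$$
F = (1 + \xi + \dots + \xi^{L-1})\, \Theta F + \xi^L F
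\ \succeq \ \frac{\tau}{B}\, R - \e^\phi \xi^L R
\ \succeq \ \Big(\frac{\tau}{B} - \e^\phi \rho^L\Big) R \ \succeq \ 0 .
$$
This is the assertion we had to prove.
\end{proof}

It remains to return to the original variables.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $d$-bounded tuples $g$ form a semialgebraic set. For such a tuple, let $a_0$ be one plus the infimum of the numbers $a \ge 0$ for which $a - \sum_i g_i$ has a certificate of order $d$. This is a semialgebraic function of $g$. Put
$$
\tilde g_0 = 1 - \frac{g_1 + \dots + g_s}{a_0} \qquad \hbox{and} \qquad \tilde g_i = \frac{g_i}{a_0} \quad (1 \le i \le s).
$$
Then $\tilde g_0$ has a certificate of order $d$. So $S(\tilde g) = S(g)$, and a certificate of order $r$ with respect to $\tilde g$ gives one of order $dr$ with respect to $g$.

Let $J$ be the kernel of the map $\R[Y_0, \dots, Y_s] \to \R[\bar X]$ sending $Y_i$ to $\tilde g_i$. It contains $1 - \sum_i Y_i$. Take a Gr\"obner basis of $(Y_0 - \tilde g_0, \dots, Y_s - \tilde g_s)$ for an order which eliminates $\bar X$, and let $F$ be the remainder of $f$. The elements $h_j$ of the basis which do not involve $\bar X$ generate $J$. Moreover, $f \in \R[\tilde g]$ if and only if $F$ does not involve $\bar X$, and in that case $f = F(\tilde g)$ (see \cite[Chapter 7, \S 3]{CLO}). The certificates for $f$ with respect to $\tilde g$ are then the polynomials with non-negative coefficients in $F + J$.

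By the theory of Gr\"obner bases with parameters (\cite{Wei}), the set of data splits into finitely many semialgebraic pieces, on each of which $F$ and the $h_j$ are given by fixed polynomials whose coefficients are semialgebraic functions of the data. Proposition \ref{prop:main}, applied on each piece, proves (i).

For (ii), let $\psi$ be any semialgebraic function on $\R^M$. Its graph is described by sign conditions on finitely many polynomials $p_j(t, Z)$ with integer coefficients. For each $t$, the value $\psi(t)$ is a root of some $p_j(t, Z)$ which is not the zero polynomial in $Z$, since otherwise the graph would contain a vertical segment. If $t \in \Z^M$ and $\|t\|_\infty \le H$, the coefficients of this polynomial are integers bounded by a fixed power of $H$. Cauchy's bound for the roots gives $|\psi(t)| \le H^c$, with $c$ depending only on $\psi$. We apply this to the function from (i), extended by zero.
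\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\psi$ be the function from Theorem \ref{thm:main}(i). The minimum $f^*$ is a semialgebraic function of $(f, g)$, and hence so is $\psi(f - f^*, g)$ where it is defined. Since the domain of $\psi$ is semialgebraic, the same holds for $1 + \inf_\sigma \psi(f - f^* - \sigma, g)$, where $\sigma$ ranges over the sums of squares of degree at most $d$ with $f - f^* - \sigma \in S(g)$. Both claims follow from the last paragraph of the previous proof.
\end{proof}

\begin{remark}
Step 3 in the proof of Proposition \ref{prop:main} uses information at points outside $K$. Some information of this kind is needed in order to remove a positive denominator, even for a polytope. Let
$$
g = (X_1, \ X_2, \ X_3 - X_1, \ X_3 - X_2, \ X_3 - 1, \ 2 - X_3)
$$
and $f = (g_1 + g_2)(g_3 + g_4) + X_1 - X_2$. Then $X_3 \ge 1$ on $K$ and
$$
X_3 f = (1 + g_5)(g_1 + g_2)(g_3 + g_4) + g_1g_4 - g_2g_3 \in S(g).
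$$
The polynomial $f$ vanishes at $(0, 0, \frac32)$ and at $(\frac32, \frac32, \frac32)$. So every product in a certificate for $f$ would contain one of $g_1, g_2$ and one of $g_3, g_4$, and would vanish to order at least two at the origin. Since $f$ has a non-zero linear part, $f \notin S(g)$. This example appears to conflict with the order unit cancellation property stated in \cite{Han10}, which we have not used.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}. Springer, 1998.

\bibitem{BSS} S. Burgdorf, C. Scheiderer, M. Schweighofer, Pure states, nonnegative polynomials and sums of squares. \emph{Comment. Math. Helv.} 87 (2012), 113--140.

\bibitem{CPR} M. Castle, V. Powers, B. Reznick, P\'olya's theorem with zeros. \emph{J. Symbolic Comput.} 46 (2011), 1039--1048.

\bibitem{CLO} D. Cox, J. Little, D. O'Shea, \emph{Ideals, varieties, and algorithms}, 4th edition. Springer, 2015.

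\bibitem{vdDS} L. van den Dries, K. Schmidt, Bounds in the theory of polynomial rings over fields. A nonstandard approach. \emph{Invent. Math.} 76 (1984), 77--91.

\bibitem{EMT} M. Einsiedler, R. Mouat, S. Tuncel, When does a submodule of $(\R[x_1, \dots, x_k])^n$ contain a positive element? \emph{Monatsh. Math.} 140 (2003), 267--283.

\bibitem{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}. Springer, 1995.

\bibitem{Han86} D. Handelman, Deciding eventual positivity of polynomials. \emph{Ergodic Theory Dynam. Systems} 6 (1986), 57--79.

\bibitem{Han88} D. Handelman, Representing polynomials by positive linear functions on compact convex polyhedra. \emph{Pacific J. Math.} 132 (1988), 35--62.

\bibitem{Han10} D. Handelman, In praise of order units. arXiv:1009.5738.

\bibitem{HVZ} O. Heijmans-Kuryatnikova, J. C. Vera, L. F. Zuluaga, Degree bounds for Positivstellens\"atze of general semialgebraic sets. arXiv:2605.15821.

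\bibitem{Kri} J.-L. Krivine, Anneaux pr\'eordonn\'es. \emph{J. Analyse Math.} 12 (1964), 307--326.

\bibitem{Las} J. B. Lasserre, Semidefinite programming vs. LP relaxations for polynomial programming. \emph{Math. Oper. Res.} 27 (2002), 347--360.

\bibitem{LTY} J. B. Lasserre, K.-C. Toh, S. Yang, A bounded degree SOS hierarchy for polynomial optimization. \emph{EURO J. Comput. Optim.} 5 (2017), 87--117.

\bibitem{MT} H.-N. Mok, W.-K. To, Effective P\'olya semi-positivity for non-negative polynomials on the simplex. \emph{J. Complexity} 24 (2008), 524--544.

\bibitem{PR} V. Powers, B. Reznick, A new bound for P\'olya's theorem with applications to polynomials positive on polyhedra. \emph{J. Pure Appl. Algebra} 164 (2001), 221--229.

\bibitem{Schw02} M. Schweighofer, An algorithmic approach to Schm\"udgen's Positivstellensatz. \emph{J. Pure Appl. Algebra} 166 (2002), 307--319.

\bibitem{Schw05} M. Schweighofer, Certificates for nonnegativity of polynomials with zeros on compact semialgebraic sets. \emph{Manuscripta Math.} 117 (2005), 407--428.

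\bibitem{Stu} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}. American Mathematical Society, 1996.

\bibitem{Wei} V. Weispfenning, Comprehensive Gr\"obner bases. \emph{J. Symbolic Comput.} 14 (1992), 1--29.

\end{thebibliography}

\end{document}
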